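\documentclass[12pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{GACconjecture}{Generalized Andrews-Curtis conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\AC}{\textnormal{AC}}
\newcommand{\M}{\textnormal{M}}
\newcommand{\GACC}{\textnormal{GACC}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Gab}{G_{ab}}
\newcommand{\ab}{\mathbf{a}}
\newcommand{\gb}{\mathbf{g}}
\newcommand{\hb}{\mathbf{h}}
\newcommand{\ncl}[1]{\langle #1 \rangle^G}

\title[Andrews-Curtis equivalence in soluble groups]{A short proof of the generalized Andrews-Curtis conjecture for soluble groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
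A theorem of Guyot states that, for $n \ge 2$, the Andrews-Curtis class of a normally generating $n$-tuple of a finitely generated soluble group is determined by the class of its image in the abelianization. We give a short proof from first principles. It consists of a single chain of four moves, which multiplies any one component by any prescribed element of the commutator subgroup. The same chain works for every $n \ge 2$ and every derived length, and finite generation is not needed.
\end{abstract}

\maketitle

\section{Introduction}

Andrews and Curtis \cite{AC65} conjectured that Nielsen moves and conjugations suffice to turn $n$ normal generators of the free group of rank $n \ge 2$ into a basis. The same moves make sense in any group, where one can ask for their orbits. For soluble groups the answer is a theorem of Guyot \cite{Guy18}, Theorem \ref{ThMain} below. The purpose of this note is to give a simpler proof of it.

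We first fix the vocabulary. Let $G$ be a group. We write $G'$ for its commutator subgroup, $\pi : G \to \Gab = G/G'$ for the abelianization map, and $\ncl{X}$ for the normal closure of a subset $X$. An $n$-vector $\gb = (g_1, \dots, g_n) \in G^n$ is \emph{generating} if $\langle g_1, \dots, g_n \rangle = G$, and \emph{normally generating} if $\ncl{g_1, \dots, g_n} = G$. The least $n$ for which such a vector exists is called the \emph{rank} of $G$ in the first case, and the \emph{weight} $w(G)$ in the second. An \emph{elementary $\AC$-transformation} changes one component of $\gb$ by one of the rules
$$
g_i \mapsto g_j g_i \quad (j \neq i), \qquad g_i \mapsto g_i^{-1}, \qquad g_i \mapsto u^{-1} g_i u \quad (u \in G).
$$
The first two rules are the \emph{Nielsen moves}. Vectors joined by finitely many elementary $\AC$-transformations are \emph{$\AC$-equivalent}.

Following Burns and Macedo\'nska \cite{BM93}, we call \emph{$\M$-transformation} the replacement of one component by any element congruent to it modulo the normal closure of the other components. This does not change the normal closure of the vector. Nor does it change its $\AC$-class: it amounts to multiplying $g_i$ on the left by finitely many conjugates of elements $g_j^{\pm 1}$ with $j \neq i$, and each such factor is obtained by conjugating and possibly inverting $g_j$, multiplying, and restoring $g_j$.

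Borovik, Lubotzky and Myasnikov \cite{BLM05} asked which groups $G$ have the following property.

\begin{GACconjecture}[$\GACC$]
For all $n \ge \max(w(G), 2)$, normally generating $n$-vectors $\gb$ and $\hb$ of $G$ are $\AC$-equivalent exactly when $\pi(\gb)$ and $\pi(\hb)$ are $\AC$-equivalent in $\Gab$.
\end{GACconjecture}

They proved it for finite groups \cite[Theorem 1.1]{BLM05}. Free soluble groups had been treated by Myasnikov \cite{Mya84}, and finite soluble groups of rank at most $n$ by Borovik, Khukhro and Myasnikov \cite{BKM03}. Burns and Oancea \cite{BO12} dealt with the soluble groups $G$ for which generating vectors of $\Gab$ lift to generating vectors of $G$. Some hypothesis on $G$ is necessary: according to a recent preprint of Sadofschi Costa \cite{SC26}, the free product of two figure-eight knot groups does not satisfy $\GACC$.

\begin{theorem}[Guyot \cite{Guy18}, for $G$ finitely generated] \label{ThMain}
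Let $G$ be a soluble group and let $n \ge 2$. Two normally generating $n$-vectors $\gb$ and $\hb$ of $G$ are $\AC$-equivalent if and only if $\pi(\gb)$ and $\pi(\hb)$ are $\AC$-equivalent. In particular, finitely generated soluble groups satisfy $\GACC$.
\end{theorem}

The only earlier proof known to us is that of \cite{Guy18}, which we quote from its arXiv text. It handles $n > w(G)$ by means of the intersection of the maximal normal subgroups of $G$. For $n = w(G)$, it uses the classification of generating vectors of Abelian groups to get close to a generating $n$-vector of $G$, and then applies the rewriting process for weighted commutators of \cite{BO12}. As written, this second case requires the rank of $G$ to equal its weight. That fails, for instance, for the generalized dihedral group over $\Z/6\Z \times \Z/3\Z$, which has rank $3$ and weight $2$.

Our proof uses none of these tools, involves no generating set of $G$, and has no case distinction. It rests on the chain of $\M$-transformations
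$$
(x, y) \to (x, xy) \to (xd, xy) \to (xd, y) \to (xc, y),
$$
in which $c \in G'$ is given and $d$ is to be found. Moves of this shape occur in \cite{Guy18}, and in Claims 3 and 4 of the proof of \cite[Theorem 1.1]{BLM05}, where a minimal counterexample has first been split as a direct product. Our contribution is the observation that no preparation is needed, because a suitable $d$ always exists in the subgroup $[N', L]$, where $N = \ncl{x}$ and $L = \ncl{xy}$.

The proof also controls the number of moves. Let $\M_n(G)$ be the graph on the normally generating $n$-vectors of $G$ whose edges are given by $\M$-transformations and by inversions of one component. Write $\dist$ for the graph distance, and $d_n(G)$ for the supremum of the diameters of the connected components.

\begin{corollary} \label{CorDistance}
Let $G$ be soluble and let $n \ge 2$. All vertices $\gb, \hb$ of $\M_n(G)$ satisfy
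$$
\dist(\gb, \hb) \le \dist(\pi(\gb), \pi(\hb)) + 4n.
$$
Hence $d_n(G) \le d_n(\Gab) + 4n$.
\end{corollary}

For $n = w(G) \ge 2$, the bound stated in \cite{Guy18} is $2 d_n(\Gab) + 8(n-1)$.

A second generalization of the Andrews-Curtis conjecture, going back to \cite{BM93}, asks whether a normally generating vector can be turned into a generating one. The least number of $\M$-transformations which achieves this, possibly infinite, is the \emph{recalcitrance} of the vector. The following known criterion can also be proved without weighted commutators.

\begin{theorem}[{\cite[Theorem 3.1]{BO12}, \cite{Guy18}}] \label{ThRec}
Let $G$ be a soluble group of rank $n \ge 1$. All normally generating $n$-vectors of $G$ have finite recalcitrance if and only if all generating $n$-vectors of $\Gab$ lift to generating $n$-vectors of $G$. In that case the recalcitrances are at most $2n - 1$.
\end{theorem}

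Section \ref{SecMain} contains the whole proof of Theorem \ref{ThMain}, together with that of Corollary \ref{CorDistance}. Section \ref{SecRec}, which is not needed for them, proves Theorem \ref{ThRec}. Throughout, $[A, B]$ is the subgroup generated by the commutators $a^{-1}b^{-1}ab$ with $a \in A$ and $b \in B$. It lies in $A \cap B$ when $A$ and $B$ are normal.

\section{The conjecture in the sense of \cite{BLM05}} \label{SecMain}

We shall deduce Theorem \ref{ThMain} from a statement about one component.

\begin{proposition} \label{PropFour}
Let $G$ be a soluble group, let $\gb$ be a normally generating $n$-vector with $n \ge 2$, and let $c \in G'$. For each $i$, four $\M$-transformations suffice to replace $g_i$ by $g_i c$, the other components ending unchanged.
\end{proposition}

We grant this for the moment.

\begin{proof}[Proof of Theorem \ref{ThMain} and Corollary \ref{CorDistance}]
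Elementary $\AC$-transformations project to $\Gab$, which gives one implication. Conversely, take a sequence of them leading from $\pi(\gb)$ to $\pi(\hb)$, and lift it to $G$ starting at $\gb$. It ends at a normally generating vector which agrees with $\hb$ modulo $G'$. Applying Proposition \ref{PropFour} to each component in turn, we reach $\hb$ by $4n$ further $\M$-transformations. This proves the theorem. Paths in $\M_n(\Gab)$ lift in the same way, and paths in $\M_n(G)$ project, so the corollary follows too.
\end{proof}

The proposition needs two standard facts. The second assertion of the first lemma plays the role that \cite[Lemma 3.2]{BO12} has in the earlier proofs.

\begin{lemma} \label{LemSoluble}
If $P$ is a normal subgroup of a soluble group $N$ and $PN' = N$, then $P = N$. In particular, if $G$ is soluble, $x \in G$, $N = \ncl{x}$ and $d \in N'$, then $\ncl{xd} = N$.
\end{lemma}

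\begin{proof}
The group $N/P$ is perfect and soluble, hence trivial. For the second assertion take $P = \ncl{xd} \le N$. Then $PN'$ is normal in $G$ and contains $x$, so $PN' = N$.
\end{proof}

\begin{lemma} \label{LemCyclic}
If $H$ is a group with $H/H'$ cyclic, then $[H', H] = H'$.
\end{lemma}

\begin{proof}
The group $H/[H', H]$ is cyclic modulo its central subgroup $H'/[H', H]$, so it is Abelian.
\end{proof}

\begin{proof}[Proof of Proposition \ref{PropFour}]
By symmetry we may take $i = 1$. Write $x = g_1$ and $y = g_2$, and put
$$
N = \ncl{x}, \qquad L = \ncl{xy}, \qquad K = \ncl{y, g_3, \dots, g_n}.
$$
The elements $x$ and $xy$ have the same image in $H = G/K$, and this image normally generates $H$. So $H/H'$ is cyclic, and both $N$ and $L$ map onto $H$. Therefore $[N', L]$ maps onto $[H', H]$, which is $H'$ by Lemma \ref{LemCyclic}. As the image of $c$ lies in $H'$, we can choose
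$$
d \in [N', L] \le N' \cap L \qquad \text{with} \qquad d \equiv c \pmod K.
$$
Since $d \in N'$, Lemma \ref{LemSoluble} gives $x \in \ncl{xd}$. Each of the following steps, in which $g_3, \dots, g_n$ are left alone, is thus an $\M$-transformation:
\begin{align*}
(x, y) &\to (x, xy) && \text{because } x \in \ncl{x}, \\
&\to (xd, xy) && \text{because } d \in L = \ncl{xy}, \\
&\to (xd, y) && \text{because } x \in \ncl{xd}, \\
&\to (xc, y) && \text{because } d \equiv c \pmod K. \qedhere
\end{align*}
\end{proof}

\begin{remark}
Solubility was used only for the equality $\ncl{xd} = N$, and this holds as soon as every chief factor of $G$ is Abelian. Indeed, suppose that $x \notin \ncl{xd}$. By Zorn's lemma, there is a normal subgroup $P$ of $G$ which is maximal subject to $\ncl{xd} \le P \le N$ and $x \notin P$. Then $N/P$ is a chief factor, so $d \in N' \le P$ and $x \in P$, a contradiction. Hence Theorem \ref{ThMain} and Corollary \ref{CorDistance} hold for all groups whose chief factors are Abelian.
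\end{remark}

\section{The conjecture in the sense of \cite{BM93}} \label{SecRec}

By Lemma \ref{LemSoluble}, a vector $\gb$ of a soluble group $G$ is normally generating as soon as $\pi(\gb)$ generates $\Gab$. We use this twice below. The last paragraph of the proof is the argument of \cite{Guy18}.

\begin{proof}[Proof of Theorem \ref{ThRec}]
Let $\gb$ be a normally generating $n$-vector, and suppose that $\pi(\gb) = \pi(\ab)$ for a generating vector $\ab = (a_1, \dots, a_n)$. Put $N_i = \ncl{a_i}$. We move from $\gb$ to $\ab$ without ever changing the image in $\Gab$.

For $i = 1, \dots, n-1$ in turn, let $K$ be the normal closure of the current components of index other than $i$. These components and $a_i$ generate $G$ modulo $G'$, so $N_i K = G$. Hence $N_i'$ maps onto $(G/K)'$, which contains the image of $a_i^{-1} g_i$. One $\M$-transformation therefore replaces $g_i$ by some $a_i d_i$ with $d_i \in N_i'$, and $\ncl{a_i d_i} = N_i$ by Lemma \ref{LemSoluble}. Now the product of any $n - 1$ of the subgroups $N_j$ contains $G'$, since the quotient by it is cyclic. So one $\M$-transformation replaces $g_n$ by $a_n$, and $n - 1$ more replace each $a_i d_i$ by $a_i$. The total is $2n - 1$.

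Conversely, take a generating $n$-vector of $\Gab$ and any lift $\gb$ of it. Then $\gb$ is normally generating. If $\M$-transformations lead from $\gb$ to a generating vector $\ab$, then Nielsen moves lead from $\pi(\ab)$ to $\pi(\gb)$, because $\Gab$ is Abelian. The same moves applied to $\ab$ produce a generating lift of $\pi(\gb)$.
\end{proof}

\end{document}
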